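# Classification of integrable asymptotic symmetries on a Killing horizon and their central extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify near-horizon symmetry algebras with integrable charges in the Lie algebra based approach of Tomitsuka and Yamaguchi. The background is any non-extremal Killing horizon with compact cross section in $D\ge3$ dimensions. For algebras containing the supertranslations, we show that integrability is equivalent to time independence of the superrotations together with one bilinear equation. We solve this equation completely for algebras with sufficiently many superrotations. The solutions form five explicit families, three of which combine superdilatations with arbitrary diffeomorphisms of the cross section. The algebra of charges is a non-trivial central extension in exactly one case, where the supertranslations transform as densities of weight one. In particular, the central term found by Tomitsuka and Yamaguchi can be removed.

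## 1. Introduction

A black hole carries an entropy proportional to the area of its horizon [1, 2]. One proposal for the origin of this entropy is that diffeomorphisms with non-vanishing charges at the horizon generate physically distinct states [3, 4]. Following the example of anti-de Sitter spacetime [5], much attention has been paid to central extensions of the algebra of these charges. It is therefore natural to ask which algebras of vector fields have integrable charges on a horizon, and which of them acquire a central extension.

Several examples are known. Supertranslations and superrotations have integrable charges and no central extension [4, 6]. The same is true of the algebras which preserve the bifurcation surface [7, 8], and of those studied by Koga [9]. For larger algebras the charges are generally not integrable. One then separates a flux [8, 10], enlarges the phase space [11], or lets the generators depend on the fields [12–15]. The last method gives supertranslations of arbitrary spin [12] and, in suitable bases, central terms [13].

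Tomitsuka, Yamaguchi and Hotta [16] proposed instead to start from a Lie algebra of field-independent vector fields and to use the orbit of a background metric as the phase space. Tomitsuka and Yamaguchi [17] gave a sufficient condition for integrability in this setting. By trial, they found one algebra on a Killing horizon, consisting of supertranslations, superdilatations and area-preserving superrotations, and reported that it is centrally extended. As far as we know, no classification of the integrable algebras has been given.

In this paper we obtain such a classification. Our results are the following.

1. For algebras containing the supertranslations, the condition of Ref. [17] is also necessary, and it takes a simple explicit form (Proposition 1).
2. Under a mild assumption on the superrotations, every integrable algebra lies in one of five explicit families (Theorem 1). The restriction to area-preserving superrotations can be lifted while keeping the superdilatations.
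3. We determine exactly when the central extension is non-trivial (Theorem 2). It is trivial for the algebra of Ref. [17], and non-trivial when the supertranslations are densities of weight one.

This paper is organized as follows. Sections 2 and 3 recall the covariant phase space method and the Lie algebra based approach. In Sec. 4 we derive the integrability condition. In Sec. 5 we solve it and study the algebras of charges. Section 6 is a summary. We use units with $c=1$.

## 2. Covariant phase space method

We use the Iyer–Wald charges [18, 19] with the conventions of Ref. [17]. Let $\mathcal L$ be the Einstein–Hilbert Lagrangian density with an arbitrary cosmological constant, and let $\Theta^\mu$ be its pre-symplectic potential. On a solution, the Noether current of a vector field $\xi$ is

$$
J^\mu_\xi=\Theta^\mu(g,\pounds_\xi g)-\xi^\mu\mathcal L=\partial_\nu Q^{\mu\nu}_\xi,\qquad
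Q^{\mu\nu}_\xi=-\frac{\sqrt{-g}}{8\pi G}\nabla^{[\mu}\xi^{\nu]} .\tag{1}
$$

The variation of the charge and the pre-symplectic current are

$$
\delta H[\xi]=\oint_{\partial\Sigma}(\mathrm d^{D-2}x)_{\mu\nu}S^{\mu\nu},\qquad
\omega^\mu(g,\delta g,\pounds_\xi g)=\partial_\nu S^{\mu\nu},\qquad
S^{\mu\nu}=\delta Q^{\mu\nu}_\xi+2\xi^{[\mu}\Theta^{\nu]} .
$$

We only need perturbations of the form $\delta g=\pounds_\eta g$. Covariance gives $\delta_\eta Q_\xi=\pounds_\eta Q_\xi+Q_{[\xi,\eta]}$, and

$$
\pounds_\eta Q_\xi^{\mu\nu}=\partial_\lambda\big(3\eta^{[\lambda}Q_\xi^{\mu\nu]}\big)-2\eta^{[\mu}J_\xi^{\nu]}.
$$

The total derivative contributes neither to $\omega^\mu$ nor to integrals over closed surfaces. Hence $S^{\mu\nu}$ can be replaced by

$$
k^{\mu\nu}(\xi,\eta)=Q^{\mu\nu}_{[\xi,\eta]}+2\xi^{[\mu}J_\eta^{\nu]}-2\eta^{[\mu}J_\xi^{\nu]}+2\xi^{[\mu}\eta^{\nu]}\mathcal L .\tag{2}
$$

Identities of this type are standard; see, e.g., Ref. [20]. We write $\omega^\mu(\xi,\eta)=\partial_\nu k^{\mu\nu}(\xi,\eta)$.

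## 3. Review on the Lie algebra based approach

Let $\bar g$ be a solution with a Killing horizon of surface gravity $\kappa\neq0$, and set $\tau=\kappa t$. As in Ref. [17], its components are independent of $\tau$, smooth at $\rho=0$, and satisfy

$$
\begin{aligned}
&\bar g_{\tau\tau}=-\rho^2+O(\rho^4),&&\bar g_{\tau\rho}=O(\rho^4),&&\bar g_{\tau M}=\rho^2\varpi_M+O(\rho^4),\\
&\bar g_{\rho\rho}=1+O(\rho^2),&&\bar g_{\rho M}=O(\rho^3),&&\bar g_{MN}=q_{MN}+O(\rho^2).
\end{aligned}\tag{3}
$$

Here $x^M$ are coordinates on a closed connected cross section $B$ with area element $\epsilon=\sqrt q\,\mathrm d^{D-2}x$. This class includes the Schwarzschild, Kerr and de Sitter horizons. The boundary $\rho=0$ is $\mathcal H=\mathbb R\times B$, and $\partial\Sigma$ is its section $\tau=0$.

From now on we use the coordinate $y=\log\rho$. The vector fields admitted in Ref. [17] are

$$
\xi=T\,\partial_\tau+R\,\partial_y+V^M\partial_M+O(\rho),\tag{4}
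$$

where $T,R,V^M$ are arbitrary smooth functions of $(\tau,x)$ and the components are smooth in $\rho$. The $O(\rho)$ terms will not affect the charges, so we identify $\xi$ with $(T,R,V)$. A prime denotes $\partial_\tau$, and we define

$$
\theta=\operatorname{div}_\epsilon V,\qquad U=2T'+R'',\qquad n=(T',R').
$$

The fields $F(x)\partial_\tau$ are the supertranslations and the fields $V^M(x)\partial_M$ are the superrotations. The algebra of Ref. [17] is defined by $V'=0$, $\theta=0$ and $T''=R''=0$. Its remaining generators are the superdilatations.

Given a Lie algebra $\mathcal A$ of such fields, the phase space $\mathcal S$ consists of the metrics $\Phi^*\bar g$, where $\Phi$ is a composition of flows of elements of $\mathcal A$. The approach requires the tangent vectors of $\mathcal S$ to be $\pounds_\xi g$ with $\xi\in\mathcal A$. Accordingly, we always assume that $\mathcal A$ is invariant under its own flows. For an incomplete flow, this means that a pulled-back element agrees with some element of $\mathcal A$ on each compact subset of its domain.

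Following Refs. [17, 19], we call $\mathcal A$ *integrable* if every $\delta H[\xi]$ is closed on $\mathcal S$, that is,

$$
\oint_{\partial\Sigma}(\mathrm d^{D-2}x)_{\mu\nu}\,\xi^{[\mu}\omega^{\nu]}(g,\pounds_\eta g,\pounds_\chi g)=0
\qquad\forall\xi,\eta,\chi\in\mathcal A,\ \forall g\in\mathcal S .\tag{5}
$$

If the charges are normalized to vanish at $\bar g$, they then obey [21]

$$
\{H[\xi],H[\eta]\}=H\big[[\xi,\eta]\big]+K(\xi,\eta),\qquad K(\xi,\eta)=\delta_\eta H[\xi]\big|_{\bar g}.
$$

The extension is *trivial* if $K(\xi,\eta)=\lambda([\xi,\eta])$ for some linear functional $\lambda$ on $\mathcal A$. In that case $K$ is removed by shifting the charges by constants.

In the coordinates $(\tau,y,x)$, the sufficient condition for Eq. (5) obtained in Ref. [17] reads

$$
\omega^\mu(\xi,\eta)\big|_{\bar g}=O(\rho)\qquad\forall\xi,\eta\in\mathcal A.\tag{6}
$$

## 4. Integrability condition

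Consider two vector fields $\xi_1,\xi_2$. If $u$ and $v$ are quantities linear in the vector field, we write $u\wedge v=u_1v_2-u_2v_1$. The subscript $12$ refers to $[\xi_1,\xi_2]$. For a function $f$ on $B$, $\mathrm df$ stands for the quantity $V(f)$.

Set $\mathcal D=T\partial_\tau+V^M\partial_M$. When $V'=0$, the commutator satisfies

$$
\begin{aligned}
&T_{12}=\mathcal D\wedge T,\qquad R_{12}=\mathcal D\wedge R,\qquad \theta_{12}=\mathcal D\wedge\theta,\\
&T'_{12}=\mathcal D\wedge T',\qquad R'_{12}=\mathcal D\wedge R'+T'\wedge R',\\
&T''_{12}=\mathcal D\wedge T''+T'\wedge T'',\qquad U_{12}=\mathcal D\wedge U+2T'\wedge U+T''\wedge R' .
\end{aligned}\tag{7}
$$

The last two lines follow from the first by differentiation.

**Proposition 1.** *Let $\mathcal A$ contain all supertranslations. The following are equivalent.*

*(i) $\mathcal A$ is integrable.*

*(ii) Equation (6) holds.*

*(iii) Every element has $V'=0$, and every pair of elements satisfies*

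$$
T''\wedge R'+(T'-\theta)\wedge U=0,\qquad\text{equivalently}\qquad (T'\wedge R')'=\theta\wedge U .\tag{8}
$$

*Proof.* We omit a common factor $\sqrt q/16\pi G$ and terms of order $\rho$. Appendix A shows that the only non-vanishing components of the Noether charge are

$$
Q^{\tau y}_\xi=p:=2T+R'-2\varpi(V),\qquad Q^{\tau M}_\xi=V'^M .\tag{9}
$$

Hence $J^\tau=\theta'$, $J^y=-p'$ and $J^M=-V''^M$. Also, $\mathcal L=O(\rho^2)$.

First let $\eta=F(x)\partial_\tau$. Then $J_\eta=0$ and $p_{[\xi,\eta]}=2V(F)-Fp_\xi'$. Equation (2) gives $k^{\tau y}=2V(F)$ and $k^{yM}=0$, so that

$$
\omega^y(\xi,F\partial_\tau)=-2V'(F).\tag{10}
$$

Next let $V_1'=V_2'=0$. Then $p'=U$, and the only non-vanishing components of $k$ are

$$
k^{\tau y}=p_{12}-T\wedge U,\qquad k^{yM}=V^M\wedge U .\tag{11}
$$

Taking the divergence and using Eq. (7), we find $\omega^\tau=\omega^M=0$ and

$$
\omega^y=-U_{12}+\mathcal D\wedge U+(T'+\theta)\wedge U=-T''\wedge R'-(T'-\theta)\wedge U .\tag{12}
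$$

This proves (iii)⇒(ii).

The implication (ii)⇒(i) is the result of Ref. [17]. Indeed, the integrand of Eq. (5) at $\Phi^*\bar g$ is the pull-back of the integrand at $\bar g$ evaluated on the pushed-forward vector fields. The latter is $O(\rho)$, and $\Phi$ has a bounded Jacobian in the coordinates $(\tau,y,x)$.

Finally, assume (i). Taking $g=\bar g$ and an arbitrary supertranslation for $\xi$ in Eq. (5), we see that $\omega^y$ vanishes pointwise on $\partial\Sigma$. The flow of $\partial_\tau$ preserves $\bar g$ and $\mathcal A$, so $\omega^y$ vanishes on all of $\mathcal H$. Equation (10) gives $V'=0$, and Eq. (12) gives Eq. (8). ∎

Equation (11) also gives the central term. With the integrals taken at $\tau=0$,

$$
16\pi G\,K=\int_B\big(p_{12}-T\wedge U\big)\epsilon
=\int_B\big[(T'-\theta)\wedge R'+2T\wedge\theta-2\varpi(V_{12})\big]\epsilon .\tag{13}
$$

The second form follows from Eq. (7) and $\int_B V(f)\epsilon=-\int_B f\theta\,\epsilon$.

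## 5. Asymptotic symmetries on Killing horizon

We now solve Eq. (8). Throughout this section $\mathcal A$ contains all supertranslations and satisfies at least one of the following conditions.

**(a)** At each point, the pairs $(V,\theta)$ of the elements of $\mathcal A$ fill $T_xB\oplus\mathbb R$.

**(b)** $\mathcal A$ contains $V^M(x)\partial_M$ for every divergence-free $V$.

Condition (a) holds if all vector fields on $B$ occur as $V$. On a sphere, the conformal Killing vectors already suffice. Condition (b) is the setting of Ref. [17].

Consider the following spaces of vector fields with $V'=0$.

| Algebra | Parameters | Defining equations |
|---|---|---|
| $\mathfrak g_\beta$ | $\beta\in\mathbb R$ | $U=0,\quad T''=\beta R'$ |
| $\mathfrak w$ | none | $T'=\theta$ |
| $\mathfrak b(s,\alpha,h)$ | $s\in\mathbb R$, a closed one-form $\alpha$ and a function $h$ on $B$, with $(s-1)\mathrm dh=2h\alpha$ | $T'=s\theta+\alpha(V),\quad U=h\theta+\tfrac12V(h)$ |
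| $\mathfrak a_A$ | $A\in\mathfrak{sl}(2,\mathbb R)$ | $\theta=0,\quad n'=An$ |
| $\mathfrak a_\ell$ | a line $\ell\subset\mathbb R^2$ through the origin | $\theta=0,\quad n\in\ell$ |

In the first three, $V$ is an arbitrary vector field on $B$. We write $e_T=(1,0)$ and $e_R=(0,1)$.

**Theorem 1.** *$\mathcal A$ is integrable if and only if it is contained in one of the algebras in the table. These are all maximal integrable algebras, with the following exceptions:*

- *$\mathfrak b(s,\alpha,0)\subset\mathfrak g_0$ and $\mathfrak b(1,0,h)\subset\mathfrak w$;*
- *$\mathfrak a_A\subset\mathfrak g_\beta$ for $A=\left(\begin{smallmatrix}0&\beta\\-2&0\end{smallmatrix}\right)$;*
- *$\mathfrak a_\ell\subset\mathfrak w$ for $\ell=\mathbb Re_R$.*

**Theorem 2.** *Let $\mathcal A$ be integrable. Its algebra of charges is a non-trivial central extension if and only if (a) holds and $\mathcal A\subset\mathfrak b(-1,\alpha,h)$ with $h\not\equiv0$.*

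We prove Theorem 1 in Steps 1 and 2, and Theorem 2 in Step 3.

### Step 1: The listed algebras are integrable

For $\mathfrak g_\beta$, $\mathfrak w$ and $\mathfrak a_\ell$, closure and Eq. (8) are immediate from Eq. (7).

For $\mathfrak b(s,\alpha,h)$, differentiating the relation between the parameters gives $\alpha\wedge\mathrm dh=0$. Therefore

$$
(T'-\theta)\wedge U=\theta\wedge\big[\tfrac12(s-1)\mathrm dh-h\alpha\big]+\tfrac12\alpha\wedge\mathrm dh=0 ,
$$

which is Eq. (8). The equation for $T'$ is preserved by commutators because $\mathrm d\alpha=0$. The equation for $U$ is preserved because

$$
U_{12}-h\theta_{12}-\tfrac12V_{12}(h)=\big[2h\alpha-(s-1)\mathrm dh\big]\wedge\theta+\alpha\wedge\mathrm dh=0 .
$$

For $\mathfrak a_A$, the Wronskian $T'\wedge R'$ is independent of $\tau$ since $\operatorname{tr}A=0$. This is Eq. (8). Put $z=(T,R)$, so that the equation $n'=An$ says that $z'-Az$ is independent of $\tau$. For any constant matrix $A$, Eq. (7) gives

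$$
z_{12}'-Az_{12}=\mathcal D\wedge(z'-Az)+(T'\wedge R')\,e_R ,\tag{14}
$$

and closure follows.

Each of these algebras is invariant under its flows. An element of $\mathfrak g_\beta$, $\mathfrak b$ or $\mathfrak a_A$ is specified by $V$ and finitely many functions on $B$. The pull-back by a flow is thus found by solving a linear transport system on $B$, whose solution stays in the algebra. The equations defining $\mathfrak w$ and $\mathfrak a_\ell$ express invariance, along the fibres over $B$, of $\mathrm d\tau\otimes\epsilon^{-1}$ and of a constant one-form annihilating $\ell$, respectively. For $\mathfrak a_\ell$, $\epsilon$ is invariant as well. These conditions are preserved by pull-back. By Proposition 1, all the listed algebras and their invariant subalgebras are integrable.

### Step 2: The list is complete

Let $\mathcal A$ be integrable. With every $\xi$ it contains

$$
\dot\xi:=[\partial_\tau,\xi]=T'\partial_\tau+R'\partial_y .
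$$

Let $\mathcal A_x$ be the set of elements with $V(x)=0$ and $\theta(x)=0$.

Since $V'=0$, the flows map fibres over $B$ to fibres. They act transitively on the connected manifold $\mathcal H$, because $\mathcal A$ spans each of its tangent spaces. The divergence of a vector field at a zero is invariant under diffeomorphisms. Hence an element of $\mathcal A_x$ can be *transported* to an element of $\mathcal A_{\tilde x}$ for any $\tilde x$. Its restriction $T\partial_\tau+R\partial_y$ to the fibre is then pushed forward as a vector field.

**Case 0: (a) fails.** Then (b) holds. If some element had $\theta(x)\ne0$, we could subtract a divergence-free superrotation to make $V(x)=0$, and transport would give (a). Thus $\theta\equiv0$.

The space $N_x=\{n(\cdot,x)\}$ is invariant under translation and differentiation in $\tau$. It is independent of $x$, by the flows of the superrotations in (b). Equation (8) says that $\det(n_1,n_2)$ is constant in $\tau$. Lemma 1 of Appendix B gives $\mathcal A\subset\mathfrak a_A$ or $\mathcal A\subset\mathfrak a_\ell$.

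**Case 1: (a) holds and $T''\not\equiv0$ for some element.** Let $O\subset B$ be the non-empty open set of points over which some element has $T''\not\equiv0$. By Lemma 2 of Appendix B, every element satisfies

$$
U=0,\qquad T''=\beta(x)R'
$$

over $O$, with $\beta(x)\neq0$. The function $\beta=T''/R'$ is smooth.

Imposing these equations on a commutator and using Eq. (7), we get $\mathrm d\beta\wedge R'=0$. Choose $\xi_2=\dot\xi$, where $\xi$ has $T''\not\equiv0$ over $x$. Then $V_2=0$ and $R_2'=-2T_\xi'\not\equiv0$. Thus $V_1(\beta)=0$ for every $\xi_1$, and $\beta$ is locally constant on $O$.

Suppose $O\ne B$, and let $x_1$ be a boundary point of a component of $O$. By continuity, $\beta R'=T''=0$ and $2T'=-R''=0$ over $x_1$, for all elements. On the other hand, $\partial_\tau$ and $\dot\xi$ are elements of $\mathcal A_x$ whose $\tau$-components are not proportional. Transporting them to $x_1$ gives a contradiction. Hence $O=B$ and $\mathcal A\subset\mathfrak g_\beta$.

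**Case 2: (a) holds and $T''\equiv0$.** All flows now act affinely on $\tau$, and Eq. (8) becomes

$$
(T'-\theta)\wedge U=0 .\tag{15}
$$

If $T'\equiv\theta$, then $\mathcal A\subset\mathfrak w$. Otherwise, some element has $T'\neq\theta$ at a point $x_0$. We first show that

$$
\xi\in\mathcal A_x\ \text{ and }\ T'(x)=0\quad\Longrightarrow\quad R''=0\ \text{ over }x .\tag{16}
$$

Subtract a multiple of $\partial_\tau$ so that $T=0$ over $x$, and transport $\xi$ to $x_0$. This changes $R$ only by an affine substitution of $\tau$. Equation (15) at $x_0$ then gives $U=R''=0$, which proves Eq. (16).

Applying Eq. (16) to $\dot\xi$, we see that $R'''=0$ for every element. Thus both $T'$ and $U$ are independent of $\tau$. There are two subcases.

*Case 2a: some $\xi\in\mathcal A_x$ has $T'(x)\ne0$.* By transport, such an element exists for every $x$. Equation (15) gives $U=f\,(T'-\theta)$ with a smooth function $f$ on $B$. Imposing this on a commutator, we obtain

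$$
(\mathrm df+2f\theta)\wedge(T'-\theta)=0 .
$$

Evaluate this at $x$ on $\xi$ and on an element with $V(x)=0$ and $\theta(x)=1$. The result is $f(x)=0$. Hence $U=0$ and $\mathcal A\subset\mathfrak g_0$.

*Case 2b: $T'(x)=0$ on $\mathcal A_x$ for every $x$.* By Eq. (16), $U(x)$ also vanishes on $\mathcal A_x$. Condition (a) therefore allows us to write

$$
T'=s\theta+\alpha(V),\qquad U=h\theta+\gamma(V),
$$

with smooth functions $s,h$ and one-forms $\alpha,\gamma$. It also allows us to compare the coefficients of $\theta$ and $V$ independently.

The relation $T'_{12}=\mathcal D\wedge T'$ gives $\mathrm ds=0$ and $\mathrm d\alpha=0$. The terms containing $\theta$ in the formula for $U_{12}$ and in Eq. (15) give, respectively,

$$
\mathrm dh+2h\alpha=2s\gamma,\qquad (s-1)\gamma=h\alpha .
$$

Hence $\gamma=\frac12\mathrm dh$ and $(s-1)\mathrm dh=2h\alpha$. Thus $\mathcal A\subset\mathfrak b(s,\alpha,h)$.

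It remains to check maximality. An integrable algebra containing a listed one satisfies (a) or (b), so it is contained in a listed one. It therefore suffices to find the inclusions within the table. Comparing the elements with $V=0$, and then the coefficients of $\theta$ and $V$, leaves only the inclusions stated in Theorem 1. ∎

### Step 3: The algebra of the charges

The terms $p_{12}$ and $\varpi(V_{12})$ in Eq. (13) are trivial by definition. For any function $f$ on $B$, integration by parts gives

$$
\int_B fT_{12}\,\epsilon=\int_B T\wedge\big[\mathrm df+f(\theta+T')\big]\epsilon .\tag{17}
$$

We go through the table.

- For $\mathfrak g_\beta$ we have $U=0$, so the first form of Eq. (13) is trivial. This also covers $\mathfrak b(s,\alpha,0)$.
- For $\mathfrak w$, the second form of Eq. (13) reduces to $2\int T\wedge\theta\,\epsilon$, up to the $\varpi$ term. This is Eq. (17) with $f=1$.
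- For $\mathfrak a_\ell$ and $\mathfrak a_A$, it reduces to $\int T'\wedge R'\,\epsilon$. This vanishes for $\mathfrak a_\ell$. For $\mathfrak a_A$, it is the integral of the $R$-component of $z'_{12}-Az_{12}$, by Eq. (14) and $\theta=0$.
- For $\mathfrak b(s,\alpha,h)$ we have $\mathrm dh+h(\theta+T')=(s+1)U$. Equation (17) with $f=h$ gives

$$
\int_B hT_{12}\,\epsilon=(s+1)\int_B T\wedge U\,\epsilon .
$$

Thus $K$ is trivial unless (a) holds and $\mathcal A\subset\mathfrak b(-1,\alpha,h)$ with $h\not\equiv0$. In Appendix C we show that it is non-trivial in this remaining case. This proves Theorem 2. ∎

### Step 4: Examples

**The algebra of Ref. [17].** This is $\mathfrak a_A$ with $A=0$. By Theorem 1 it is maximal. By Step 3 its central term is trivial:

$$
16\pi G\,K=\int_B\big[R'_{12}-2\varpi(V_{12})\big]\epsilon .
$$

The corresponding shift of the charges was considered in Ref. [17]. It was rejected there because it appeared to change the brackets with superrotations by a multiple of $\sum C^{l''m''}_{lml'm'}\int Y_{l''m''}$. This sum is the integral over the sphere of the Poisson bracket of $Y_{lm}$ and $Y_{l'm'}$, and so it vanishes.

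**Superdilatations with all superrotations.** The algebra $\mathfrak g_0$ consists of

$$
T=F+\tau\tilde F,\qquad R=C+\tau\tilde C-\tau^2\tilde F,
$$

with arbitrary functions $F,\tilde F,C,\tilde C$ and an arbitrary vector field $V$ on $B$. The map $R\mapsto R+\tau T$ identifies it with the algebra $\mathcal A'$ that had to be discarded in Ref. [17]. Thus the term $-\tau^2\tilde F$ removes the need for divergence-free superrotations.

For $\beta\neq0$ we have $T'''=-2\beta T'$, and $R-T'/\beta$ is independent of $\tau$. Hence $\mathfrak g_\beta\cong\mathrm{Vect}(B)\ltimes C^\infty(B,\mathfrak{gl}(2,\mathbb R))$. For $\beta=-2$ these are the linear transformations of the Kruskal coordinates $\rho e^{\pm\tau}$, which contain the algebra of Ref. [7].

**A non-trivial central extension.** For every $s$, the fields

$$
\xi=(F+s\tau\theta)\,\partial_\tau+V^M\partial_M
$$

form a subalgebra of $\mathfrak b(s,0,2s)$. The value $s=0$ gives the algebra of Ref. [6], and $s=1/(D-2)$ gives the BMS algebra when $V$ is conformal on a sphere. In Ref. [12], algebras of this type were realized with field-dependent generators.

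For $s=-1$, $F$ transforms as a density of weight one. After the $\varpi$ term is removed, the non-trivial central term is

$$
K=\frac1{8\pi G}\int_B\big(F_1\operatorname{div}V_2-F_2\operatorname{div}V_1\big)\epsilon .\tag{18}
$$

Its origin can be seen in the charges. A finite transformation has the form $(\tau,x)\mapsto(\tau/j(x)+b(x),\psi(x))$ with $\psi^*\epsilon=j\epsilon$. It pushes $F$ forward to $(F/j)\circ\psi^{-1}$. Since $\delta_V\log j=(\operatorname{div}\psi_*V)\circ\psi$, Eq. (18) integrates to

$$
H[F\partial_\tau]=\frac1{8\pi G}\int_B F\log j\;\epsilon .
$$

The logarithm of the area density transforms inhomogeneously, and this produces the central term.

The value $s=-1$ is the pole of the charges $\mathcal P^{r+1}/(r+1)$ of Ref. [12]. Logarithmic charges with a similar central term appear in three dimensions in Ref. [13], again with field-dependent generators. Central extensions of vector fields and densities on the circle are discussed in Ref. [22]. What is new here is the realization by field-independent generators in every $D\geq3$, and the fact that no other case occurs.

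## 6. Summary

For algebras containing the supertranslations, we have turned the sufficient condition of Ref. [17] into the necessary and sufficient condition of Proposition 1. Under condition (a) or (b), we have found all maximal integrable algebras. Their central terms are trivial except for $\mathfrak b(-1,\alpha,h)$ with $h\not\equiv0$. In particular, a non-trivial central term requires superrotations that change the area element.

The classification concerns the Iyer–Wald charges of field-independent vector fields of the form (4). Like the superdilatations of Ref. [17], these fields need not extend smoothly to the bifurcation surface. Our results do not apply to generators oscillating in $\log\rho$, such as those of Ref. [23], or to algebras that lack some supertranslations. We have also not derived the black hole entropy from the central term (18).

## Appendix A. The Noether charge near the horizon

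We work first in the coordinates $(\tau,\rho,x)$. Equation (3) gives $\sqrt{-\bar g}=\rho\sqrt q\,(1+O(\rho^2))$ and

$$
\begin{aligned}
&\bar g^{\tau\tau}=-\rho^{-2}+O(1),&&\bar g^{\tau\rho}=O(\rho^2),&&\bar g^{\tau M}=O(1),\\
&\bar g^{\rho\rho}=1+O(\rho^2),&&\bar g^{\rho M}=O(\rho^3),&&\bar g^{MN}=q^{MN}+O(\rho^2).
\end{aligned}
$$

For the vector field (4),

$$
\xi_\tau=\rho^2\big(\varpi(V)-T\big)+O(\rho^3),\qquad \xi_\rho=\rho R+O(\rho^2),\qquad \xi_M=q_{MN}V^N+O(\rho).
$$

Let $\mathcal F_{\mu\nu}=\partial_\mu\xi_\nu-\partial_\nu\xi_\mu$. Then

$$
\mathcal F_{\tau\rho}=\rho\,p+O(\rho^2),\qquad \mathcal F_{\tau M}=q_{MN}V'^N+O(\rho),
$$

and the other components are $O(1)$. Raising the indices, we obtain

$$
\mathcal F^{\tau\rho}=-\frac p\rho+O(1),\qquad \mathcal F^{\tau M}=-\frac{V'^M}{\rho^2}+O(\rho^{-1}),\qquad \mathcal F^{\rho M},\ \mathcal F^{MN}=O(1).
$$

Now $Q^{\mu\nu}=-\sqrt{-\bar g}\,\mathcal F^{\mu\nu}/16\pi G$ is a density. On passing from $\rho$ to $y$, its components with a $\rho$ index are unchanged and the others are multiplied by $\rho$. This gives Eq. (9). The remainders are $O(\rho)$ and smooth in $\rho$, so they remain $O(\rho)$ under $\partial_\tau$, $\partial_y$ and $\partial_M$.

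## Appendix B. The integrability condition on one fibre

**Lemma 1.** *Let $N$ be a vector space of smooth functions $\mathbb R\to\mathbb R^2$, invariant under translation and differentiation. Suppose that $\det(n_1,n_2)$ is constant for all $n_1,n_2\in N$. Then either $N$ is the solution space of $n'=An$ for a traceless constant matrix $A$, or all values of all $n\in N$ lie on one line through the origin.*

*Proof.* Suppose that $\det(n_1,n_2)\neq0$ for some pair. By Cramer's rule, every element of $N$ is a constant linear combination of $n_1$ and $n_2$. The matrix $\Psi=(n_1,n_2)$ therefore satisfies $\Psi'=\Psi A_0$ with $A_0$ constant. It follows that $\Psi'=A\Psi$ with $A=\Psi(0)A_0\Psi(0)^{-1}$. Since $\det\Psi$ is constant, $\operatorname{tr}A=0$.

If all the determinants vanish, translation invariance gives $\det(n_1(\tau_1),n_2(\tau_2))=0$ for all $\tau_1,\tau_2$. ∎

**Lemma 2.** *Let $\mathcal A$ be integrable, contain the supertranslations and satisfy (a). Suppose that some $\xi_*\in\mathcal A$ has $T''\not\equiv0$ over $x$. Then there is $\beta\neq0$ such that every element satisfies $U=0$ and $T''=\beta R'$ over $x$.*

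*Proof.* All quantities are evaluated over $x$. Let $N$ be the space of the functions $n$ of the elements with $\theta(x)=0$. It contains $n_\xi'$ for every $\xi\in\mathcal A$.

Choose $\zeta$ with $V(x)=0$ and $\theta(x)=1$, and put $w=n_\zeta-e_T$. Equation (8) gives

$$
\det(n_1,n_2)'=0,\qquad \det(n,w)'+2n^T=0\qquad(n,n_1,n_2\in N).\tag{19}
$$

We claim that there is a traceless constant matrix $A$ such that

$$
n'=An\quad(n\in N),\qquad w'=Aw-2e_R .\tag{20}
$$

In the first alternative of Lemma 1, the second equation of (19) becomes $\det(n,w'-Aw+2e_R)=0$ for all $n\in N$. This proves the claim.

In the second alternative, the line is spanned by a vector $v$ with $v^T=1$, because $n_{\xi_*}'\in N$. Since $w'\in N$, the quantity $r=\det(v,w)$ is constant. Equation (19) becomes $r\,(n^T)'+2n^T=0$. Hence $r\neq0$, and $N$ is spanned by $e^{\mu\tau}v$ with $\mu=-2/r$. Consequently, $w$ is the sum of a constant vector $w_0$ and a multiple of $e^{\mu\tau}v$.

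Define $A$ by $Av=\mu v$ and $Aw_0=2e_R$. Then Eq. (20) holds, and

$$
r\operatorname{tr}A=\det(Av,w_0)+\det(v,Aw_0)=\mu r+2=0 .
$$

This proves the claim in both cases.

By Eq. (20), every element of $\mathcal A$ satisfies

$$
n'=An-\theta u,\qquad u:=Ae_T+2e_R .\tag{21}
$$

Now take $\xi_1=\dot\xi_*$ and $\xi_2=\zeta$. Both have $V(x)=0$, and $\theta_{12}=0$. Equation (14) gives

$$
z_{12}'-Az_{12}=-T_1u+\det(n_1,n_2)\,e_R .
$$

By Eq. (21) for the commutator, the left side is constant in $\tau$. The same equation gives $\det(n_1,n_2)'=-\det(n_1,u)$. Differentiating, we obtain

$$
T_1'u^T=0,\qquad 2T_1'u^R=R_1'u^T .
$$

Since $T_1'=T_{\xi_*}''\not\equiv0$, it follows that $u=0$. Thus $A=\left(\begin{smallmatrix}0&\beta\\-2&0\end{smallmatrix}\right)$, and Eq. (21) is the assertion. The constant $\beta$ is non-zero because $T''_{\xi_*}\not\equiv0$. ∎

## Appendix C. Non-triviality of the central term

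Let $\mathcal A\subset\mathfrak b(-1,\alpha,h)$ contain the supertranslations and satisfy (a), with $h\not\equiv0$. Since $\mathrm dh=-h\alpha$ and $B$ is connected, $h$ vanishes nowhere.

Suppose that $K$ is trivial. By Eq. (13), there is a linear functional $\lambda$, not necessarily continuous, such that

$$
\lambda([\xi_1,\xi_2])=\int_B T\wedge U\,\epsilon .\tag{22}
$$

By (a) and a partition of unity, we can choose finitely many $\xi_i\in\mathcal A$ and $f_i\in C^\infty(B)$ with

$$
\sum_if_iV_i=0,\qquad\sum_if_i\theta_i=1 .
$$

Taking the divergence of the first equation and using the definition of $\mathfrak b$, we get

$$
\sum_iV_i(f_i)=-1,\qquad \sum_if_iT_i=F_*(x)-\tau,\qquad \sum_if_iU_i=h
$$

for some function $F_*$.

Since $[f\partial_\tau,\xi]=(fT'-V(f))\partial_\tau+fR'\partial_y$, we have

$$
\sum_i[f_i\partial_\tau,\xi_i]=Y\partial_y,\qquad Y:=\sum_if_iR_i' .
$$

Equation (22) then gives

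$$
\lambda(Y\partial_y)=\int_Bh\,\epsilon\neq0 .\tag{23}
$$

Let $\mathcal M$ be the space of functions $W(\tau,x)$, affine in $\tau$, such that $fW\partial_y\in\mathcal A$ for all $f\in C^\infty(B)$. The formula for $[f\partial_\tau,\xi]$ shows that $Y\in\mathcal M$. For $W\in\mathcal M$,

$$
\sum_i[\xi_i,f_iW\partial_y]=(\Omega W)\,\partial_y,\qquad \Omega W:=-W+(F_*-\tau)W' .
$$

The operator $\Omega$ commutes with multiplication by functions on $B$, so it preserves $\mathcal M$. It satisfies $(\Omega+1)(\Omega+2)=0$ there, and is therefore invertible.

The fields $f_iW\partial_y$ have $T=U=0$. Hence Eq. (22) gives $\lambda((\Omega W)\partial_y)=0$ for every $W\in\mathcal M$. Choosing $W=\Omega^{-1}Y$ contradicts Eq. (23). ∎
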